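# Path delay operators in dynamic network user equilibrium: Classification, equilibria and computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which operators can occur as path delay operators in dynamic user equilibrium (DUE). Fix any number of paths in a point-queue network and hold the traffic on the other paths constant. We prove that, for bounded departure rates, the uniform closure of the resulting operators consists exactly of those that are *continuous*, *first-in-first-out* and *causal*. When travel times exceed the departure window, two bottlenecks per route already produce all such operators, whereas one bottleneck per route is known to force monotonicity. The other traffic can itself be made an equilibrium choice. It follows that the equilibrium demands of an elastic demand DUE problem can approximate any compact set in the open unit cube. Finally, we show that finding an $\varepsilon$-equilibrium for $n$ origin-destination pairs takes $2^{\Theta(n/\varepsilon)}$ network loadings in the worst case. Among methods that see the network only through loadings, exhaustive search is therefore optimal up to the constant in the exponent.

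## 1. Introductory remarks

This paper is about the *path delay operator*, which maps departure rates to travel times and carries all the traffic physics in the variational inequality (VI) formulation of DUE (Friesz et al., 1993). Han et al. (2015) treated the elastic demand problem (E-DUE) and gave three algorithms, each convergent under a generalized monotonicity condition. They noted that these conditions have not been verified for network loading models and that no classification of delay operators is available. They concluded that DUE algorithms would remain heuristic until a new class of operators was identified.

We identify that class for the model of Vickrey (1969), and determine what can be computed within it.

### 1.1. Properties of delay operators: Some review

Continuity of the point-queue delay operator is well established (Han et al., 2013; Cominetti et al., 2015). Mounce (2006) proved that travel times are monotone in route flows when each route contains a single bottleneck. Mounce and Smith (2007) showed that monotonicity fails in general, and Iryo (2011) exhibited a network with multiple equilibria. Guo et al. (2018) and Bar-Gera et al. (2026) established instability results for departure time choice.

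Work on algorithms has responded by weakening the hypothesis. Han et al. (2015) require only that the dual, or Minty, VI be solvable. Duvocelle et al. (2019) and Thong et al. (2020) obtain strong convergence under pseudo monotonicity. The known counterexamples exclude particular properties, but leave open whether some other property of real networks could take their place.

The corresponding question for exchange economies was settled by Sonnenschein (1973), Mantel (1974) and Debreu (1974): aggregate excess demand has essentially no properties beyond the evident ones. Mas-Colell (1977) proved that the set of equilibrium prices is equally arbitrary. Those theorems are the model for our statements, although our proofs are unrelated to theirs. We know of no earlier result of this kind for traffic networks.

### 1.2. Discussion of the contributions

Our main tool is a network in which platoons compute by arriving early or late. Computing with arrival times is an idea familiar from spiking neurons (Maass, 1997). Here the platoons must read the traffic without disturbing it, decide before the affected travelers arrive, and then hold those travelers for the right length of time. Our lower bound rests on the query complexity of fixed points, due to Hirsch et al. (1989) and, for randomized algorithms, to Babichenko (2016).

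The contributions are:

- a necessary and sufficient condition for an operator to be a uniform limit of path delay operators (Theorem 3.2), with a version that uses two bottlenecks per route (Theorem 3.3);
- a proof that exogenous traffic can be dispensed with, and that the set of equilibrium demands is essentially arbitrary (Theorems 4.1 and 4.2);
- upper and lower bounds of the same exponential order on the number of loadings needed to solve an E-DUE problem (Theorem 5.1).

As in Han et al. (2015), the set of paths is prescribed. The networks we build are very large, and their capacities span many orders of magnitude. Our results concern what holds for *all* networks, and do not exclude better behavior in special families.

Section 2 fixes notation. Section 3 gives the classification, Section 4 treats equilibria, and Section 5 treats computation. Section 6 concludes. The longer proofs are in the appendices.

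## 2. Notation and essential background

### 2.1. Network loading

A network is a finite directed graph, possibly with parallel links, together with a finite set of simple paths. Link $e$ has a free-flow time $\tau_e>0$ and a capacity $\nu_e\in(0,\infty)$. Let $U_e$ be its cumulative inflow, which vanishes for $t\le0$. A traveler entering at time $t$ leaves at time

$$\lambda_e(t)=\tau_e+\sup_{s\le t}\Big\{s+\frac{U_e(t)-U_e(s)}{\nu_e}\Big\}.\tag{1}$$

The cumulative inflow and outflow of each path $b$ satisfy the first-in-first-out (FIFO) relation $W_{e,b}(\lambda_e(t))=U_{e,b}(t)$. Since $\tau_e>0$, these rules determine the loading by stepping forward in time. The arrival time on a path is the composition of its exit time functions.

By (1), the outflow rate of $e$ is at most $\nu_e$, and $\lambda_e(t)\le t+\tau_e+U_e(t)/\nu_e$. Also,

$$\lambda_e(t)\ge s+m/\nu_e\quad\text{if a volume }m\text{ enters }e\text{ during }[s,t].\tag{2}$$

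A *bottleneck* is a link on which a queue can form.

**Lemma 2.1 (Stability).** *Fix a network, and bounds on the total volume and on the departure times. If the cumulative departure curves of two loadings differ by at most $\zeta$, then their functions $\lambda_e$ differ by $O(\zeta)$. Hence arrival times depend continuously, in the supremum norm, on these curves. If, in one of the loadings, every link of path $p$ after the first has inflow rate below a fixed bound, then the arrival times on $p$ differ by $O(\zeta)$.*

*Proof.* Let $k$ be the number of paths, and suppose that the path inflows to $e$ differ by at most $\zeta'$. By (1), $|\lambda_e-\lambda'_e|\le2k\zeta'/\nu_e$. Since $\lambda_e$ maps onto $\mathbb R$ and outflows are $\nu_e$-Lipschitz, the FIFO relation gives $|W_{e,b}-W'_{e,b}|\le(2k+1)\zeta'$.

Outflows up to time $t+\min_e\tau_e$ depend only on inflows up to time $t$. So each time step of length $\min_e\tau_e$ multiplies the discrepancy by at most $2k+1$, and the network empties after a bounded number of steps. The last two claims follow by composition, since $\lambda_e$ is uniformly continuous, and is Lipschitz when the inflow rate is bounded. ∎

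### 2.2. Tagged paths

We single out $n$ *tagged* paths, with departure rates $h=(h_1,\dots,h_n)$ on $[0,T]$. The other paths carry *background traffic*, whose departure rates are fixed, bounded and compactly supported. A *block* is a constant departure rate on an interval.

Put $H_p(t)=\int_0^th_p$, with $h_p=0$ after $T$, and put $Q_p=H_p(T)$. For $0<R\le\infty$ and $0<V<\infty$, let

$$X=X(R,V)=\{h\in L^2_+[0,T]^n:\ h_p\le R,\ Q_p\le V\ \text{for all }p\},$$

$$d_s(h,h')=\sum_p\int_0^s|H_p-H'_p|\,dt,\qquad d=d_{T+1}.$$

The space $(X,d)$ is totally bounded. If $R<\infty$ it is compact, and convergence in $d$ is equivalent both to weak convergence of $h$ and to uniform convergence of $H$.

Let $A_p(t,h)$ be the arrival time of a traveler who departs at time $t$ on tagged path $p$. The path delay is $A_p(t,h)-t$, so it is enough to classify the operators $A$. We call those that arise in this way *network operators*.

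### 2.3. Costs and equilibrium

The arrival penalty $f:\mathbb R\to\mathbb R_+$ is continuous and satisfies the usual condition:

**(A1)** There is $\Delta>-1$ such that $f(x')-f(x)\ge\Delta(x'-x)$ whenever $x<x'$.

If $T_A$ is the desired arrival time, then $\varphi(a)=a+f(a-T_A)$ is an increasing homeomorphism of $\mathbb R$. The effective delay is $\Psi_p(t,h)=\varphi(A_p(t,h))-t$. Both $f$ and $T_A$ may depend on the origin-destination (O-D) pair.

Whenever we discuss equilibria, each O-D pair has a single path, so we index the inverse demand function $\Theta$ by paths. The *excess cost* is

$$\Phi_p(t,h)=\Psi_p(t,h)-\Theta_p[Q].$$

We call $h$ an *$\varepsilon$-equilibrium* if, for every $p$, we have $\Phi_p(\cdot,h)\ge-\varepsilon$ everywhere and $\Phi_p(\cdot,h)\le\varepsilon$ almost everywhere on $\{h_p>0\}$. The case $\varepsilon=0$ is the E-DUE of Han et al. (2015).

## 3. Classification of path delay operators

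**Definition 3.1 (Admissible operator).** An operator $A:X\to C[0,T]^n$ is *admissible* if the following hold for every $p$.

- **(P1) Continuity.** $A_p$ is uniformly continuous on $[0,T]\times(X,d)$.
- **(P2) FIFO.** $t\le A_p(t,h)\le A_p(t',h)$ whenever $t\le t'$.
- **(P3) Causality.** If $h=h'$ on $[0,s]$, then $\min\{A_p(t,h),s\}=\min\{A_p(t,h'),s\}$.

Property (P3) says that a trip is unaffected by departures that take place after it ends.

**Theorem 3.2 (Classification).**

*(a) Let $R\le\infty$, let $A$ be admissible, and let $\varepsilon>0$. There is an acyclic network, with background traffic made of blocks, whose operator $\widehat A$ satisfies*

$$|\widehat A_p(t,h)-A_p(t,h)|\le\varepsilon\qquad\text{for all }p,\ t\in[0,T],\ h\in X.$$

*(b) If $R<\infty$, an operator is a uniform limit of network operators if and only if it is admissible.*

*Proof.* Part (a) is proved in Appendix B, and it gives one direction of (b). For the other, a network operator satisfies (P1) by Lemma 2.1 and compactness, and (P2) by (1). If $h=h'$ on $[0,s]$, the two loadings agree up to time $s$, which gives (P3). All three properties pass to uniform limits. ∎

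The tagged paths in (a) share no links. Their origins, and likewise their destinations, may be identified at will, so the theorem covers route choice as well.

We say that $A$ has *lookahead* $L\ge0$ if $A_p(t,h)\ge t+L$ and $A_p(t,h)$ depends only on the restriction of $h$ to $[0,t+L]$. Any operator whose travel times are at least $T$ has lookahead $T$.

**Theorem 3.3 (Two bottlenecks per route suffice).** *Suppose that $A$ is admissible and has lookahead $L$. Then the network in Theorem 3.2(a) can be chosen so that every path contains at most two bottlenecks, and every tagged path has free-flow time at least $L$.*

*Proof.* See Appendix C. ∎

By the monotonicity theorem of Mounce (2006), "two" cannot be replaced by "one".

**Corollary 3.4 (Excess costs are arbitrary).** *Let $T=1$, and let $\Theta$ be continuous on $[0,V]^n$ with $\Theta_p\ge\varphi(3)+1$. Let $\Phi:[0,1]\times X\to[-1,1]^n$ be uniformly continuous, and 1-Lipschitz in $t$. Then $\Phi$ is a uniform limit of excess costs of networks with at most two bottlenecks per path and tagged free-flow times at least 2.*

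*Proof.* The operator $A_p=\varphi^{-1}(t+\Theta_p[Q]+\Phi_p)$ is uniformly continuous, nondecreasing in $t$, and at least 3. It is therefore admissible with lookahead 2. Apply Theorem 3.3 and the uniform continuity of $\varphi$ on bounded intervals. ∎

**Remark 3.5.** Any property of all network operators that survives uniform limits is a consequence of (P1)–(P3). In this sense there is no smaller operator class to be found. Moreover, any loading model that satisfies (P1)–(P3), with or without spillback, can be imitated by point queues.

**Remark 3.6.** As an illustration, take $n=T=R=V=1$ and a network whose excess cost is within $1/4$ of $\frac12-Q$. A solution $h^d$ of the dual VI would satisfy $\int\Phi(t,h)(h-h^d)\,dt\ge0$ for all $h\in X$. The choice $h=0$ forces $h^d=0$, and the choice $h=1$ then gives a contradiction. So dual solvability fails on this network.

## 4. Equilibria of E-DUE problems

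The background traffic has so far followed a fixed schedule. The next theorem lets it choose its own volume and departure times.

**Theorem 4.1 (Endogenous background traffic).** *Take a network constructed in Theorem 3.2(a) or 3.3, and let $\varepsilon>0$. After splitting blocks and adding private links at the ends of their paths, each block can be replaced by an O-D pair with departure window $[0,T]$, linear early and late penalties satisfying (A1), and a continuous, positive, strictly decreasing inverse demand function. This can be done so that, for every $h\in X$:*

*(a) the background O-D pairs have an equilibrium given $h$;*

*(b) in every such equilibrium, the tagged arrival times are within $\varepsilon$ of their original values.*

*Proof.* See Appendix D. ∎

This leads to a statement about the exact equilibria of ordinary E-DUE problems.

**Theorem 4.2 (Equilibrium demands are arbitrary).** *Let $T=1$ and let $f$ satisfy (A1). Let $\Theta:\mathbb R^n_+\to\mathbb R^n_{++}$ be continuous, with $\Theta_p\ge\varphi(3)+1$ on $[0,1]^n$ and $\Theta_p[Q]<2$ whenever $Q_p\ge V$. Let $S\subset(0,1)^n$ be nonempty and compact, and let $\varepsilon>0$.*

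*There is an E-DUE problem without exogenous traffic in which $n$ of the O-D pairs have data $(f,T_A,\Theta)$, and the set of equilibrium demand vectors of these pairs is within Hausdorff distance $\varepsilon$ of $S$.*

*Proof.* See Appendix D. ∎

The demand functions here are given in advance, and may be separable and strictly decreasing. All the multiplicity comes from the network.

## 5. Computation of the E-DUE problem

The algorithms of Han et al. (2015) use the network only by loading it. We now ask how many loadings any such method needs.

Let $T=1$ and $X=X(\infty,V)$ with $V\ge1$. Fix $f$ satisfying (A1), and $\Theta$ as in Corollary 3.4. The algorithm knows these data, but not the network or its background traffic. In one *loading* it submits some $h\in X$ and receives the exact functions $\Psi_p(\cdot,h)$. All other computation is free, and the output must lie in $X$.

Let $\mathcal C(n,\varepsilon)$ be the class of networks with $n$ tagged paths that satisfy:

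- **(C1)** $|\Phi_p(t,h)-\Phi_p(t',h')|\le|t-t'|+\|H-H'\|_\infty+\varepsilon/4$ for all $p,t,t',h,h'$.
- **(C2)** Some $h\in X$ with rates at most 3 is an $\varepsilon/4$-equilibrium.

The first condition normalizes the sensitivity of costs. The second ensures that there is a solution to find.

> **Exhaustive search**
>
> **Step 0.** Divide $[0,1]$ into $K=\lceil10/\varepsilon\rceil$ equal cells.
>
> **Step 1.** Load an untried $h\in X$ whose components are constant on each cell, with values in $\{0,1,2,3\}$.
>
> **Step 2.** Stop if $h$ is an $\varepsilon$-equilibrium. Otherwise return to Step 1.

**Theorem 5.1 (Number of loadings).** *There are absolute constants $c,\varepsilon_1>0$ such that the following hold for all $n\ge1$ and $0<\varepsilon\le\varepsilon_1$.*

*(a) On every network in $\mathcal C(n,\varepsilon)$, exhaustive search finds an $\varepsilon$-equilibrium within $4^{n\lceil10/\varepsilon\rceil}$ loadings.*

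*(b) Suppose that a randomized algorithm finds an $\varepsilon$-equilibrium, with probability at least $1/2$, on every network in $\mathcal C(n,\varepsilon)$ with at most two bottlenecks per path. Then it uses at least $2^{cn/\varepsilon}$ loadings in the worst case.*

*Proof.* For (a), take $h^*$ from (C2). Round each $H_p^*(j/K)$ down to a multiple of $1/K$, and interpolate linearly. The result $h$ is one of the candidates, and $\|H-H^*\|_\infty\le4/K$. Moreover, $h_p$ is positive only on cells where $h^*_p$ has positive volume. By (C1), $h$ is an $(\varepsilon/2+5/K)$-equilibrium, and $5/K\le\varepsilon/2$.

Part (b) is proved in Appendix E. ∎

**Remark 5.2.** The lower bound holds already for one tagged O-D pair with one route. It covers every projection, proximal, averaging or route-swapping scheme whose iterates lie in $X$, whatever its step sizes or memory. It does not cover algorithms that read the description of the network.

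## 6. Conclusion

Up to uniform approximation, the path delay operators of point-queue networks are exactly the continuous, FIFO and causal operators. Equilibrium sets inherit this freedom, and no method based on loadings alone improves substantially on exhaustive search in the worst case.

Efficient algorithms with guarantees must therefore restrict the networks considered or make use of their structure. Whether a similar classification holds when every path of the graph is open to travelers remains to be determined.

## Appendix A. Switches

Write $h^s=h\,\mathbf 1_{[0,s]}$, which belongs to $X$ whenever $h$ does.

**Lemma A.1.** *If $s\ge\eta>0$ and $d_s(h,h')<r$, then some $s'\in[s-\eta/2,s]$ satisfies $d(h^{s'},h'^{s'})<r\,(1+2(T+1)/\eta)$.*

*Proof.* By averaging, choose $s'$ with $\sum_p|H_p(s')-H'_p(s')|<2r/\eta$. The truncated cumulative curves are constant after $s'$. ∎

Fix $Z\ge2$, $\eta\in(0,1]$ and $r>0$. An *instruction* is a triple $(s,C_0,C_1)$ with $0\le s\le Z-2$ and $C_0,C_1\subset X$, such that $d_s(h,h')\ge r$ for all $h\in C_0$ and $h'\in C_1$.

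**Lemma A.2 (Switches).** *Given finitely many instructions and $M_0>0$, there are $M\ge M_0$ and an acyclic network of the following form. Each tagged path has a first link, its* sensor*, which is crossed in time at most $\eta$. Each instruction has a* switch*: background traffic of total volume $M$ that reaches a prescribed new node after traversing one link. For every $h\in X$:*

*(i) no vehicle of the switch reaches that node before time $s$;*

*(ii) if $h\in C_1$, all of them reach it by time $s+\eta$;*

*(iii) if $h\in C_0$, none of them reaches it before time $Z$.*

*Every other background path has at most two links. The graph, link parameters and departure rates do not depend on the sets $C_0,C_1$. For a given $h$, the arrivals of a switch before time $Z$ depend on these sets only through $\{h'\in C_0:d_s(h,h')<r\}$.*

*Proof.* Choose $0<\rho\le\eta/10$ with $4n(V+Z)\rho<r$. All links in this proof have free-flow time $\tau=\rho/4$. We describe the construction for one instruction.

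**Step 1: Tests.** A *test* is a triple $(p,u,c)$ with $u\in\rho\mathbb Z\cap[0,s+\rho]$ and $c\in\rho\mathbb Z\cap[0,V+\rho]$. It is *true* at $h$ if $H_p(u)\ge c+\rho$, and *false* at $h$ if $H_p(u+\rho)\le c$. It may be neither. A *literal* is a test or its negation, where negation exchanges true and false. We claim that

$$d_s(h,h')\ge r\ \Longrightarrow\ \text{some literal is false at }h\text{ and true at }h'.\tag{3}$$

Suppose that there is no such literal. Given $p$ and $t\in[0,s]$, let $u$ be the least grid point with $u\ge t$, and let $c$ be the least grid point with $c\ge H_p(u+\rho)$. The test $(p,u,c)$ is false at $h$, so it is not true at $h'$. Hence

$$H_p'(t)\le H_p(t+2\rho)+2\rho.$$

Using negations, the same holds with $h$ and $h'$ exchanged. Since $\int_0^s(H_p(t+2\rho)-H_p(t))\,dt\le2\rho V$, integration gives $d_s(h,h')\le4n(V+s)\rho<r$. This proves (3).

**Step 2: Signals.** Put $m_k=\frac\rho2(\rho/Z)^k$. For $1\le k\le4$, a *signal of level $k$* is a block of volume $m_k$ that starts on a new link, called its *own link*, of capacity

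$$m_k/\rho=m_{k-1}/Z.$$

The signal is *on* if all its vehicles leave this link by time $s+(2k+2)\rho$. It is *off* if none leaves before time $Z$. By (2), a traveler who enters the own link after a volume $m_{k-1}$ has entered cannot leave before $Z$.

**Step 3: Signals for tests.** Each sensor has a large capacity $\nu$, fixed in Step 6, and carries background traffic at total rate exactly $\nu$ during $[0,Z]$. By (1), a traveler who enters sensor $p$ at time $t\in[0,Z]$ leaves at $t+\tau+H_p(t)/\nu$. At all times the crossing takes at most $\tau+V/\nu$.

For a test $(p,u,c)$, take the slice of this background traffic that departs during some interval $[u',u'+m_0/\nu]\subset[u,u+\rho]$. Call it the *probe*. It has volume $m_0$, and it leaves the sensor during

$$\Big[u'+\tau+\frac{H_p(u)}\nu,\ \ u'+\tau+\frac{m_0+H_p(u+\rho)}\nu\Big].$$

Route the probe from the sensor into the own link of a level 1 signal, where the probe's path ends. Let that signal depart during

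$$\Big[u'+\tau+\frac{c+m_0}\nu,\ \ u'+\tau+\frac{c+2m_0}\nu\Big].$$

If the test is false, the whole probe enters first, and the signal is off.

If the test is true, the whole signal enters first, because $2m_0=\rho$. It then waits at most $\rho$. Provided that $(V+2\rho)/\nu\le\rho/2$, it leaves by time $u+3\rho\le s+4\rho$, so it is on.

**Step 4: NOR gates.** A signal of level $k\ge2$ departs during $[s+2k\rho,\,s+(2k+1)\rho]$, so its rate equals the capacity of its own link. Its *inputs* are signals of lower level whose paths continue into this link and end there.

If some input is on, a volume of at least $m_{k-1}$ has entered by time $s+2k\rho$, and the signal is off. If all inputs are off, the signal meets no queue and is on.

A level 2 signal with a single input thus negates a test. Every literal now has a signal that is on when the literal is true and off when it is false. We use a fresh copy, with a fresh probe, each time a literal is needed.

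**Step 5: The output.** Let $\Pi(h)$ be the set of literals that are false at $h$. Only finitely many such sets occur as $h$ ranges over $X$. For each of them, build a level 3 signal $B_\Pi$ whose inputs are the literals in $\Pi$. Then $B_{\Pi(h)}$ is on at $h$. By (3), it is off at every $h'$ with $d_s(h,h')\ge r$.

Build a level 4 *output* signal, and let the own link of every $B_\Pi$ end at the tail of the output's own link. Make $B_\Pi$ an input of the output if $\Pi=\Pi(h)$ for some $h\in C_0$. Otherwise let its path stop at that node.

The output is off on $C_0$ and on throughout $C_1$. It departs after time $s$, and when it is on it leaves its own link by time $s+10\rho\le s+\eta$.

**Step 6: Copies.** Take enough copies of the whole construction, with outputs ending at the prescribed node, that their total volume $M$ is at least $M_0$. These outputs form the switch.

The number of probes, over all instructions, is now fixed and does not depend on $\nu$. Choose $\nu$ so large that the probes occupy disjoint slices and $(V+2\rho)/\nu\le\rho/2$. The rest of the sensor traffic leaves the network at the head of the sensor. The network is acyclic because signal levels increase along it, and (i)–(iii) hold.

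**Step 7: Dependence on $C_0,C_1$.** These sets determine only which $B_\Pi$ continue into an output link. Fix $h$. If $B_\Pi$ is off at $h$, its routing has no effect before time $Z$. If it is not off, then every $h'$ with $\Pi(h')=\Pi$ satisfies $d_s(h,h')<r$. Its routing is then determined by the members of $C_0$ in this ball. ∎

We call a switch *on* if $h\in C_1$, *off* if $h\in C_0$, and *undecided* otherwise. A *connector* is a link that follows a sensor and has the same capacity, so that it never has a queue.

## Appendix B. Proof of Theorem 3.2(a)

**Step 1: Instructions.** Assume $\varepsilon\le1$. By (P1) and total boundedness, $\bar A=\sup A$ is finite. Put $Z=\bar A+3$.

Choose $J$ and $\delta=T/J$ so that $A_p(t,h)$ changes by at most $\varepsilon/2$ when $t$ changes by at most $2\delta$. Put $t_j=j\delta$. Choose $\eta$ so that $\delta/\eta$ is an integer, $3\eta\le\delta$, and $(2J+4)\eta\le\varepsilon/2$.

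For each $p$, write $a_j(h)=A_p(t_j,h)$. For $1\le j\le J$ and $s\in\eta\mathbb Z\cap[t_{j-1},\bar A]$, set

$$C_1=\{a_j\ge s\},\qquad C_0=\{a_j\le s-\eta\}.$$

Let $h\in C_0$ and $h'\in C_1$, so that $s\ge\eta$. For every $s'\in[s-\eta/2,s]$, property (P3) gives

$$a_j(h^{s'})\le s-\eta,\qquad a_j(h'^{s'})\ge s-\eta/2.$$

By (P1) and Lemma A.1, $d_s(h,h')$ is therefore bounded below by a positive constant $r$. So these triples are instructions. Let $\Gamma$ be their total number, and apply Lemma A.2 with $M_0=4\Gamma V$.

**Step 2: Gates.** Each switch continues into a link of its own, called a *gate*, and its paths end there. A gate has capacity $M/(2\eta)$ and free-flow time $\eta/(2\Gamma)$.

Path $p$ consists of its sensor, a connector with free-flow time $\eta$, and then *stages* $J,J-1,\dots,1$, in that order. Stage $j$ consists of the gates belonging to $(p,j)$, in increasing order of $s$. The network remains acyclic.

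Put $\omega=\eta/\Gamma$. At a gate, the free-flow time and the tagged volume together contribute at most $\omega$ to (1). The volume of the switch contributes at most $2\eta$. For a traveler entering at time $x<Z$, formulas (1) and (2) therefore give:

- **(G1)** $\lambda(x)\le x+2\eta+\omega$ in all cases.
- **(G2)** $\lambda(x)\le x+\omega$ if the switch is off, or if $x\le s$.
- **(G3)** $\lambda(x)\le\max\{x,s+3\eta\}+\omega$ if the switch is on.
- **(G4)** $\lambda(x)\ge s+2\eta$ if the switch is on and $x\ge s+\eta$. This also holds for $x\ge Z$.

Fix $h\in X$ and $t\in[t_{j-1},t_j]$. The traveler who departs at time $t$ reaches the first gate during $[t+\eta,t+2\eta]$.

**Step 3: Lower bound.** The traveler reaches stage $j$ no earlier than $t_{j-1}+\eta$. The gates of this stage with $s\le a_j$ are on, and the first of them has $s=t_{j-1}$. By (G4) and induction, the traveler leaves each of them no earlier than $s+2\eta$. The last of them has $s>a_j-\eta$. Hence

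$$\widehat A_p(t,h)\ge a_j\ge A_p(t,h).$$

**Step 4: Upper bound.** Let $k=\min\{j+1,J\}$. Every gate in a stage $i>k$ has $s\ge t_{j+1}\ge t_j+3\eta$. By (G2) and induction, the traveler passes all these gates by time $t_j+3\eta$, losing at most $\omega$ at each.

In a stage $i\le k$, every gate that is on has $s\le a_i\le a_k$, by (P2). At most one gate of the stage is undecided, since this requires $a_i<s<a_i+\eta$.

Now apply (G1)–(G3) inductively. After $g$ gates in all, of which $g'$ are undecided gates in stages $i\le k$, the time is at most

$$a_k+3\eta+g\omega+2\eta g'\le a_k+(2J+4)\eta<Z.$$

The last inequality justifies each use of (G1)–(G3). Since $|t_k-t|\le2\delta$, we conclude that $\widehat A_p(t,h)\le A_p(t,h)+\varepsilon$. ∎

## Appendix C. Proof of Theorem 3.3

**Step 1: Instructions.** Assume $\varepsilon\le1$, and put $\bar A=\sup A\ge T+L$ and $Z=\bar A+3$. Choose $\delta=T/J\le\varepsilon/4$ so that $A_p$ changes by at most $\varepsilon/4$ when $t$ changes by at most $2\delta$. Choose $\eta$ with $3\eta\le\delta$ and $(J+5)\eta\le\varepsilon/2$. For each $p$, put $y_0=0$ and, for $1\le j\le J$,

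$$y_j=A_p(t_j,h)-L\ge t_j,\qquad z_j=y_j-y_{j-1}\ge0,\qquad s_j=t_j+L+\eta,$$

where $t_j=j\delta$. For each $l\in\eta\mathbb Z\cap[\eta,\bar A]$, form the triple

$$\big(s_j,\ \{z_j\le l-\eta\},\ \{z_j\ge l\}\big).$$

The function $z_j$ is uniformly continuous, and is unchanged by truncating $h$ at any $s'\ge s_j-\eta/2$. By Lemma A.1, these triples are instructions for some $r>0$. Apply Lemma A.2 with $M_0=V$.

**Step 2: The network.** Path $p$ consists of its sensor, a connector with free-flow time $L+\delta+2\eta$, and a single gate. The gate has capacity $\nu_G=M/\eta$ and free-flow time $\eta$. All switches belonging to $p$ continue into this gate and end there. Every path then has at most two bottlenecks.

Among the switches with index $j$, those that are on have total volume between $\nu_G(z_j-\eta)$ and $\nu_Gz_j$. At most one is undecided.

**Step 3: Estimates.** Let $t\in[t_{j-1},t_j]$ and $k=\min\{j+1,J\}$. The traveler enters the gate at a time $x<Z$ with

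$$s_j+\eta\le x\le t_j+L+\delta+3\eta.$$

No switch with index above $k$ has begun to enter by then. The switches with index at most $j$ that are on have entered completely during $[L,x]$. By (2),

$$\lambda(x)\ge L+y_j-J\eta\ge A_p(t,h)-\varepsilon.$$

For the upper bound, fix $x'\le x$ in (1). Tagged traffic and undecided switches contribute at most $(J+1)\eta$. Let $i\in\{1,\dots,k\}$ be the least index with $s_i+\eta>x'$.

- If $i$ exists, the switches that are on contribute at most $y_k-y_{i-1}$, and $x'<y_{i-1}+L+\delta+2\eta$.
- If it does not exist, they contribute nothing, and $x'\le y_k+L+\delta+3\eta$.

In both cases,

$$\lambda(x)\le A_p(t_k,h)+\delta+(J+5)\eta\le A_p(t,h)+\varepsilon.\qquad∎$$

**Remark C.1 (Locality).** Let $A$ range over a uniformly bounded, uniformly equicontinuous family of admissible operators with lookahead $L\ge T+1$. All the parameters above can be chosen in common for the family, with $r$ as small as we please. We have $d\le d_{s_j}$, and tagged travelers enter their gates before time $Z$. By the last assertion of Lemma A.2, the *exact* value of $\widehat A(\cdot,h)$ is then determined by the restriction of $A$ to $\{h':d(h,h')<r\}$.

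## Appendix D. Proofs of Theorems 4.1 and 4.2

We first record an existence lemma. The use of capacities to bound equilibrium departure rates follows Han et al. (2013, 2015).

**Lemma D.1.** *Consider a set of single-path O-D pairs with continuous inverse demand functions and penalties satisfying (A1), and hold all other traffic fixed. Let $V_p\in(0,\infty]$. There are departure rates $h$ with $Q_p\le V_p$, and numbers $\pi_p\ge0$ that vanish unless $Q_p=V_p$, with the following property. If $\Phi_p(0,h)\ge0$, then $\Phi_p(\cdot,h)+\pi_p\ge0$, with equality almost everywhere on $\{h_p>0\}$.*

*Proof.* Let $\sigma>0$ be a common lower bound on the slopes of the functions $\varphi$. Let $\bar\nu$ be the largest capacity, and put $R'=\bar\nu/\sigma$.

The set $\{h:0\le h_p\le R',\ Q_p\le V_p\}$ is convex and weakly compact. By Lemma 2.1, $\Phi$ is continuous on it from the weak topology to the norm topology. A VI with these two properties has a solution $h$ (Browder, 1968). Thus $h_p$ minimizes a linear functional subject to box constraints and one volume constraint. Let $\pi_p$ be the multiplier of the latter. Then, almost everywhere, $h_p=R'$ where $\Phi_p+\pi_p<0$, and $h_p=0$ where $\Phi_p+\pi_p>0$.

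Suppose that $\Phi_p(0,h)\ge0$ but $\Phi_p(t,h)+\pi_p<0$. Let $t'<t$ be the last earlier zero of $\Phi_p+\pi_p$. Then $h_p=R'$ on $(t',t)$, and the capacity of the last link gives

$$A_p(t,h)-A_p(t',h)\ge R'(t-t')/\bar\nu=(t-t')/\sigma.$$

Hence $\Phi_p(t,h)\ge\Phi_p(t',h)$, a contradiction. ∎

### Proof of Theorem 4.1

**Step 1: Construction.** Split the blocks so that each block $b$ has length $\ell_b\le T$, and let $R_b$ be its rate. If it starts at a time $u>0$, let it start at time 0 instead, on a private access link with capacity $R_b$ and free-flow time $u$. This does not change the loading. The cumulative schedule of the block is now $G_b(s)=R_b\min\{s,\ell_b\}$.

Append a private exit link with free-flow time 1 and a small capacity $\mu<\min\{1,R_b\}$. Give the O-D pair the desired arrival time $T_b=R_b\ell_b/\mu$, and put

$$f_b(x)=\Big(1-\frac\mu{R_b}\Big)\max\{-x,0\}+\max\{x,0\},\qquad \Theta_b[Q_b]=v_b-\frac{\mu Q_b}{1+Q_b},$$

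where $v_b=T_b-\ell_b$. For small $\mu$, the function $\Theta_b$ is positive. We have $\varphi_b(0)=v_b$, and

$$\psi(s):=\varphi_b^{-1}(v_b+s)=\begin{cases}R_bs/\mu,&s\le\ell_b,\\ T_b+(s-\ell_b)/2,&s\ge\ell_b.\end{cases}$$

**Step 2: Existence.** Arrival times are nonnegative, so $\Phi_b(0,\cdot)\ge v_b-\Theta_b\ge0$ in every loading. Lemma D.1 with $V_b=\infty$ gives (a).

**Step 3: Equilibria follow the schedule.** Consider any background equilibrium, and let $a(s)$ be the arrival time on $b$. The equilibrium conditions give $a(s)\ge\psi(s-\mu)$ for all $s$, and $a(s)\le\psi(s)$ almost everywhere on $\{h_b>0\}$.

Applying (2) to the exit link gives $a(s)\ge H_b(s)/\mu$. Hence

$$H_b(s)\le\mu\psi(s)\le G_b(s)+\mu T$$

almost everywhere on $\{h_b>0\}$. Since $G_b$ is nondecreasing, $H_b\le G_b+\mu T$ on all of $[0,T]$.

All volumes are therefore bounded independently of $\mu$ and $h$. So the time needed to reach the exit link is at most some constant $B$, and $a(s)\le s+B+1+H_b(s)/\mu$. It follows that

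$$H_b(s)\ge\mu\psi(s-\mu)-\mu(T+B+1)\ge G_b(s)-\mu(R_b+T+B+1).$$

Thus $\|H_b-G_b\|_\infty=O(\mu)$, uniformly in $h\in X$.

The exit links do not affect the rest of the network, so we may apply Lemma 2.1 without them. The links of a tagged path after its sensor are fed only by other links, so their inflow rates are bounded. The tagged arrival times therefore change by $O(\mu)$, which proves (b). ∎

### Proof of Theorem 4.2

**Step 1: Construction.** We use the supremum norm on $\mathbb R^n$. The hypotheses imply $V>1$. Choose distinct points $q^0,\dots,q^k\in S$ that are $\varepsilon/2$-dense in $S$. Choose $0<\kappa<\varepsilon/2$ so that the closed cubes $B_i$ of radius $\kappa$ about these points are disjoint and lie in $(0,1)^n$.

Let $q:[0,V]^n\to(0,1)^n$ be a continuous map that equals $q^i$ within distance $\kappa/2$ of $q^i$, and equals $q^0$ outside $B_1\cup\dots\cup B_k$. Put $\widehat\Theta_p=\max\{\Theta_p,\varphi(3)+1\}$, which agrees with $\Theta_p$ on $[0,1]^n$.

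Apply Corollary 3.4 on $X(\infty,V)$ with $\widehat\Theta$, and then Theorem 4.1. We obtain a network in which

$$\Big|\Psi_p(t,h)-\widehat\Theta_p[Q]-\frac{Q_p-q_p(Q)}{4V}-\big|t-\tfrac12\big|\Big|\le\frac\kappa{16V}\tag{4}$$

whenever $h\in X$ and the background traffic is in equilibrium. Give the tagged pairs the inverse demand function $\Theta$.

**Step 2: Every equilibrium is near $S$.** Tagged costs are at least 2, so an equilibrium has $Q_p<V$ for all $p$, and (4) applies.

If $Q_p>1$, then $q(Q)=q^0$ and $Q_p-q_p(Q)>\kappa$. By (4), the excess cost of $p$ is then positive at all times, which is impossible. So $Q\in[0,1]^n$, and $\widehat\Theta[Q]=\Theta[Q]$.

Taking $t=1/2$ in (4) gives $Q_p-q_p(Q)\ge-\kappa/4$. If $Q_p>0$, a departure time in use gives $Q_p-q_p(Q)\le\kappa/4$, and this is trivial if $Q_p=0$. Hence $\|Q-q(Q)\|\le\kappa/4$, which places $Q$ in one of the cubes $B_0,\dots,B_k$.

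**Step 3: There is an equilibrium near each $q^i$.** Temporarily give the tagged pairs the inverse demand function

$$\widetilde\Theta_p[Q]=\widehat\Theta_p[Q]+\frac{q^i_p-q_p(Q)}{4V}.$$

Apply Lemma D.1 to all O-D pairs, with $V_p=V$ for tagged pairs and $V_b=\infty$ for the others. The background pairs are in equilibrium, because $\Phi_b(0,\cdot)\ge0$. By (4), the tagged excess cost is within $\kappa/(16V)$ of

$$\frac{Q_p-q_p^i}{4V}+\big|t-\tfrac12\big|.$$

In particular, it is positive at $t=0$. If $Q_p=V$, it would be positive at all times, which would force $h_p=0$. So $\pi_p=0$, and we have an equilibrium for $\widetilde\Theta$.

As in Step 2, $\|Q-q^i\|\le\kappa/4$. There $\widetilde\Theta=\Theta$, so this is an equilibrium of the original problem. Steps 2 and 3 bound the Hausdorff distance by $\varepsilon/2+\kappa<\varepsilon$. ∎

## Appendix E. Proof of Theorem 5.1(b)

We use the following result, in which all norms are supremum norms.

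**Theorem E.1 (Babichenko, 2016).** *There are $c_0>0$ and $N_0$ with the following property for all $N\ge N_0$. Suppose that a randomized algorithm, given any 79-Lipschitz map $g:[0,1]^N\to[0,1]^N$, finds with probability at least $1/2$ a point $x$ with $\|g(x)-x\|\le1/88$. Then it evaluates $g$ at least $2^{c_0N}$ times in the worst case.*

**Step 1: Encoding $g$ as an excess cost.** Put $\kappa=1/480$, $K=\lfloor\kappa/(176\varepsilon)\rfloor$ and $N=nK$. Divide $[0,1]$ into equal cells $I_1,\dots,I_K$. On each cell, let $w$ rise linearly from 0 to 1 over the first third, equal 1 on the middle third, and fall linearly to 0 over the last third. Define $x=x(h)\in[0,1]^N$ and $\Phi^g$ by

$$x_{p,j}=\min\Big\{1,\ K\int_{I_j}w\,h_p\,dt\Big\},$$

$$\Phi_p^g(t,h)=\frac\kappa K\Big[1-w(t)+w(t)\big(x_{p,j}-g_{p,j}(x)\big)\Big]\qquad(t\in I_j).$$

Integration by parts gives

$$\|x(h)-x(h')\|\le\min\{2K\|H-H'\|_\infty,\ 3K^2d(h,h')\}.$$

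So $\Phi^g$ is $6\kappa$-Lipschitz in $t$ and $160\kappa$-Lipschitz in $H$. Both constants are below 1.

Let $x^*$ be a fixed point of $g$. Departing at rate $3x^*_{p,j}$ on the middle third of $I_j$, and at no other times, gives an exact equilibrium of $\Phi^g$. Its rates are at most 3 and its volumes are at most 1.

Conversely, let $h$ be a $2\varepsilon$-equilibrium of $\Phi^g$, and put $y=x-g(x)$. The midpoint of $I_j$ gives $y_{p,j}\ge-2\varepsilon K/\kappa$. We also have $\Phi_p^g\ge\kappa y_{p,j}/K$ throughout $I_j$. So $x_{p,j}>0$ implies $y_{p,j}\le2\varepsilon K/\kappa$, and this is trivial if $x_{p,j}=0$. Therefore

$$\|x(h)-g(x(h))\|\le2\varepsilon K/\kappa\le1/88.\tag{5}$$

**Step 2: A local interpolant.** An exact loading could in principle reveal much more about $g$ than one value. We now prevent this.

The cube $[0,1]^N$ has covering dimension $N$. So for any $\sigma>0$ it has a finite cover by closed sets $E_i$ of diameter at most $\sigma$, with no point in more than $N+1$ of them. By compactness, there is $\zeta\in(0,\sigma]$ such that every ball of radius $2\zeta$ meets at most $N+1$ of the sets.

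Choose points $\xi_i\in E_i$, and a continuous partition of unity $\chi_i$ with $\chi_i$ supported within distance $\zeta$ of $E_i$. Put

$$\widetilde g=\sum_i\chi_i\,g(\xi_i).$$

Then $\|\widetilde g-g\|\le158\sigma$, and we choose $\sigma$ to make this at most $\varepsilon/16$. On any ball of radius $\zeta$, the map $\widetilde g$ is determined by at most $N+1$ values of $g$.

**Step 3: The networks.** As $g$ varies, the functions $\Phi^{\widetilde g}$ are uniformly equicontinuous, bounded by 1, and 1-Lipschitz in $t$. Corollary 3.4 gives networks $\mathcal N_g$, with at most two bottlenecks per path, whose excess costs are within $\varepsilon/16$ of $\Phi^{\widetilde g}$. They are thus within $\varepsilon/8$ of $\Phi^g$.

By Step 1, $\mathcal N_g$ satisfies (C1) and (C2), and each of its $\varepsilon$-equilibria satisfies (5).

Use Remark C.1, with $L=2$ and $r\le\zeta/(3K^2)$. The exact result of loading $h$ on $\mathcal N_g$ is then determined by $\widetilde g$ on the ball of radius $\zeta$ about $x(h)$. It can therefore be computed from at most $N+1$ evaluations of $g$.

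**Step 4: Conclusion.** An algorithm that uses at most $m$ loadings yields an algorithm for the problem of Theorem E.1 that uses at most $(N+1)m$ evaluations. For a sufficiently small absolute constant $\varepsilon_1$, we have $N\ge n\kappa/(352\varepsilon)\ge N_0$ and $N+1\le2^{c_0N/2}$. Hence

$$m\ge2^{c_0N/2}\ge2^{cn/\varepsilon},\qquad c=c_0\kappa/704.\qquad∎$$
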